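\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Dense orbits in subsets of flag manifolds]{On dense orbits in subsets of flag manifolds: an~elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dey, Douba, and Tsouvalas on dense orbits and minimality for regular antipodal groups acting on certain subsets of flag manifolds. The original proof relies on an ergodicity theorem of Flaminio--Spatzier and a minimality theorem of Guivarc'h--Raugi. We use neither. They are replaced by a computation with one loxodromic element and one inversion of the sphere, followed by a rescaling at a limit point.
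\end{abstract}

\maketitle

Let $\Gamma<\SL_{n+1}(\R)$, $n\geq3$, be a discrete group acting cocompactly on a strictly convex domain $\Omega\subset\mathbb{RP}^n$, and suppose that $\Gamma$ meets a conjugate of $\SO_\circ(n,1)$ in a Zariski-dense subgroup of that conjugate. Dey--Douba--Tsouvalas~\cite{DDT} recently showed that some $\Gamma$-orbit is then dense in the exterior of $\Omega$, and that $\Gamma$ acts minimally on the complete flags tangent to $\partial\Omega$. They obtain this, along with similar results in $\SO(n,2)$ and $\SL_4(\R)$, from a single theorem about flag manifolds. The purpose of this note is to prove that theorem by elementary means.

We keep the setting of~\cite{DDT}, whose terminology comes from Kapovich--Leeb--Porti~\cite{KLP17,KLP18}. Let $G$ be a noncompact semisimple real algebraic group, and let $H$ be the image of a nontrivial representation $\tau:\Spin_\circ(n,1)\to G$, where $n\geq2$. Fix a proper parabolic subgroup of $H$ with Langlands decomposition $P=MAN$. Fix also two proper parabolic subgroups $Q$ and $Q_\tau$ of $G$, the second being reflexive and compatible with $\tau$. We write $\Lambda^\tau_\Gamma\subset G/Q_\tau$ for the flag limit set of a closed subgroup $\Gamma<G$. Compatibility ensures that $\Lambda_H^\tau$ is a single $H$-orbit, isomorphic to the sphere $H/P$.

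A double coset $w\in Q_\tau\backslash G/Q$ attaches to each $\xi\in G/Q_\tau$ the set $w(\xi)\subset G/Q$ of flags in position $w$ relative to $\xi$. Thus $w(g\xi)=g\,w(\xi)$ for $g\in G$. For $X\subset G/Q_\tau$, put $w(X)=\bigcup_{\xi\in X}w(\xi)$.

\begin{theorem}[{\cite[Theorem~2]{DDT}}]\label{thm:main}
Let $\Gamma<G$ be a $Q_\tau$-regular antipodal subgroup whose intersection with $H$ is Zariski-dense in $H$. Let $w$ belong to a slim ideal of $Q_\tau\backslash G/Q$, and assume that $w(\Lambda_H^\tau)$ is a single $H$-orbit.
\begin{enumerate}
\item\label{dense} If $AU$ fixes a point of $w(\Lambda_H^\tau)$ for some nontrivial one-parameter subgroup $U<N$, then some $\Gamma$-orbit in $w(\Lambda_\Gamma^\tau)$ is dense.
\item\label{minimal} If $AN$ fixes a point of $w(\Lambda_H^\tau)$, then every $\Gamma$-orbit in $w(\Lambda_\Gamma^\tau)$ is dense.
\end{enumerate}
\end{theorem}

The words ``slim'' and ``regular antipodal'' enter only through the following standard facts, which are also the starting point of~\cite{DDT}.
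\begin{itemize}
\item[(a)] If $w$ belongs to a slim ideal and $\xi,\eta\in G/Q_\tau$ are antipodal, then $w(\xi)\cap w(\eta)=\emptyset$; see~\cite[\S7]{KLP18}.
\item[(b)] A $Q_\tau$-regular antipodal subgroup $\Gamma$ is discrete, its infinite subgroups have nonempty flag limit sets, and distinct points of $\Lambda_\Gamma^\tau$ are antipodal. The action on $\Lambda_\Gamma^\tau$ is a convergence action, and is minimal if $\Lambda_\Gamma^\tau$ has at least three points; see~\cite{KLP17} and~\cite[Theorem~6.13]{GM}.
\end{itemize}

As in~\cite{DDT}, we reduce Theorem~\ref{thm:main} to two statements about the Kleinian group $\Gamma\cap H$, namely Propositions~\ref{prop:AN} and~\ref{prop:AU} below. The difficulty lies in these two statements. In~\cite{DDT}, the first is quoted from Guivarc'h--Raugi~\cite[Theorem~2]{GR}; the case $n=3$ goes back to Ferte~\cite{Ferte}. For the second, one passes there to a Zariski-dense convex cocompact subgroup, obtains a dense orbit of the frame flow from the ergodicity theorem of Flaminio--Spatzier~\cite[Theorem~1.5]{FS}, and concludes with an approximation argument for flags of spheres taken from Kim--Oh~\cite[Theorem~3.1]{KO}. For $H=\SO_\circ(n,1)$ and $n\geq3$, the second statement also follows from work of Maucourant--Schapira~\cite[Theorem~1.2]{MS}, who derive it from topological mixing of the frame flow, and derive the latter from~\cite{GR}.

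So the two propositions are not new, and our contribution is to prove them directly. For the first, we iterate one loxodromic element forwards and backwards, and find that the stabilizer of a minimal set of frames contains many products of two reflections. This stabilizer is a version of Brin's transitivity group~\cite{Brin}. The closest argument we know is that of Winter~\cite[\S\S2--3]{Winter}, who proves density of the transitivity group in $M$ from the Bruhat decomposition and the algebraicity of compact groups; we borrow this use of algebraicity. For the second, we work with an invariant open set instead of an orbit. Rescaling at a \emph{single} well-placed point of that set then reduces everything to the first proposition, and no dense orbit of the frame flow is needed. To find that point we use a direction tangent to the limit set, an idea taken from~\cite[Proposition~3.6]{MS} and~\cite{KO}.

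\section{Proof of Theorem~\ref{thm:main}}

Put $d=n-1$. The group $H$ is isomorphic to $\SO_\circ(n,1)$ or to its double cover $\Spin_\circ(n,1)$. It acts on the upper half-space $\R^d\times(0,\infty)$, and doubly transitively on the boundary $\Sd=\R^d\cup\{\infty\}$. We choose coordinates in which $P$ is the stabilizer of $\infty$, the group $N$ consists of the translations $u_b:x\mapsto x+b$, and $A$ consists of the dilations $a_t:x\mapsto tx$ with $t>0$. The group $M$ is $\SO(d)$ or $\Spin(d)$, and acts by rotations of $\R^d$.

Let $\Delta<H$ be a Zariski-dense discrete subgroup, and let $\Lambda\subset\Sd$ be its limit set. Since $\Delta$ is nonelementary, $\Lambda$ is infinite and lies in every nonempty closed $\Delta$-invariant subset of $\Sd$. Moreover, $\Delta$ contains a loxodromic element $\gamma$, whose two fixed points belong to $\Lambda$. These classical facts (see~\cite[Chapter~12]{Ratcliffe}) are all that we assume about Kleinian groups. Set
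\[
E=\{h\in H: h\infty\in\Lambda\}.
\]
This is a closed subset of $H$ with $\Delta EP=E$. Conjugating $\Delta$ merely translates $E$ on the left, so in proving the next two propositions we may suppose that
\[
\gamma x=\lambda\rho x,\qquad 0<\lambda<1,\quad\rho\in\SO(d).
\]
In particular $0,\infty\in\Lambda$. We write $\Lambda'=\Lambda\smallsetminus\{0,\infty\}$.

\begin{proposition}\label{prop:AN}
For every $h\in E$, the set $\Delta hAN$ is dense in $E$.
\end{proposition}

\begin{proof}
We must show that $\Delta$ acts minimally on $F=E/AN$. This space is a compact principal $M$-bundle over $\Lambda$, and the right action of $M$ commutes with $\Delta$. Let $Y\subset F$ be a $\Delta$-minimal set. It projects onto $\Lambda$, so the minimal sets $Ym$, $m\in M$, cover $F$. Minimal sets that meet are equal. Hence $F$ is partitioned into minimal sets, and the closed subgroup
\[
L=\{m\in M:Ym=Y\}
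\]
contains every $m$ for which $Ym$ meets $Y$. It suffices to prove $L=M$ for one choice of $Y$.

Suppose first that $H=\SO_\circ(n,1)$. Then $H/AN$ is the bundle of oriented orthonormal frames on $\Sd$, taken up to positive scale, with $M\simeq\SO(d)$ acting by change of basis. Write a frame at $x\in\R^d$ as $(x,k)$ with $k\in\SO(d)$. Near $\infty$ we use the chart $\iota(x)=x/|x|^2$, and we write $(\infty,k)$ for the frame at $\infty$ whose matrix in this chart is $k\in\mathrm{O}(d)$. The derivative of $\iota$ at $x\neq0$ is $|x|^{-2}R_x$, where $R_x$ is the reflection in $x^\perp$. So in the chart $\iota$, the frame $(x,1)$ reads $(\iota(x),R_x)$, while $\gamma^{-1}$ reads $y\mapsto\lambda\rho^{-1}y$. By compactness of $\SO(d)$, there is a sequence of integers $j\to+\infty$ along which $\rho^j\to1$. Along this sequence,
\begin{equation}\label{eq:limits}
\gamma^j(x,1)\to(0,1)\qquad\text{and}\qquad\gamma^{-j}(x,1)\to(\infty,R_x).
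\end{equation}
Take $Y$ to be the minimal set containing $(0,1)$, and let $x\in\Lambda'$. By the first limit, the minimal set containing $(x,1)$ is $Y$. By the second, $(\infty,R_x)\in Y$. Since $(\infty,R_x)R_xR_y=(\infty,R_y)$, we conclude that
\begin{equation}\label{eq:reflections}
R_xR_y\in L\qquad\text{for all }x,y\in\Lambda'.
\end{equation}

Now $\Lambda'$ is Zariski-dense in $\R^d$, because $h\mapsto h0$ is a rational map of $H$ onto $\Sd$ that sends $\Delta$ into $\Lambda$. Also $L$, like any compact matrix group, is the zero set of a family of polynomials.\footnote{This is Chevalley's observation. Given $m\in\SO(d)\smallsetminus L$, Weierstrass approximation provides a polynomial $p$ in the matrix entries that is negative on $L$ and positive on $mL$. Its Haar average $X\mapsto\int_Lp(Xl)\,dl$ is a polynomial that is constant on $L$ and takes a different value at $m$.} If $f$ is one of these polynomials, then the rational function $(x,y)\mapsto f(R_xR_y)$ vanishes on $\Lambda'\times\Lambda'$, and hence identically. Thus~\eqref{eq:reflections} holds for all nonzero $x,y\in\R^d$. Products of two reflections generate $\SO(d)$, so $L=M$.

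Suppose next that $H=\Spin_\circ(n,1)$, and let $z\in M$ be the nontrivial central element of $H$. By the case just treated, $Y$ projects onto $F/\langle z\rangle$, that is, $F=Y\cup Yz$. It remains to see that $Y$ meets $Yz$. For $d\geq2$ this holds because both sets are closed and meet every fiber of $F$, and the fibers are copies of the connected group $\Spin(d)$. For $d=1$ we have $H=\SL_2(\R)$ and $z=-1$, and $H/AN$ is the circle of rays in $\R^2$. The matrix $\gamma^2$ has positive eigenvalues, and $Y$ contains the ray through an eigenvector $v$ for the smaller one. Pick $\delta\in\Delta$ with $\delta v\notin\R v$. Since
\[
\det(v,\delta^{-1}v)=\det(\delta v,v)=-\det(v,\delta v),
\]
the vectors $\delta v$ and $\delta^{-1}v$ lie on opposite sides of $\R v$. Under iteration of $\gamma^2$, their rays therefore converge to two opposite rays, both of which lie in $Y$.
\end{proof}

\begin{proposition}\label{prop:AU}
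For every nontrivial one-parameter subgroup $U<N$, there is some $h\in E$ such that $\Delta hAU$ is dense in $E$.
\end{proposition}

\begin{proof}
If $d=1$ then $U=N$, so assume $d\geq2$. Write $U=\{u_{se}:s\in\R\}$ with $|e|=1$. Let $O$ be a nonempty relatively open subset of $E$ with $\Delta OAU=O$. We will show that $O$ is dense in $E$. This suffices: by Baire's theorem, the sets $\Delta BAU$, where $B$ runs through a countable base of nonempty open subsets of $E$, then have a common point $h$, and $\Delta hAU$ meets every $B$.

We first find $g\in O$ with $g0\in\Lambda$. The open set $ON$ is invariant under $\Delta$ on the left and $AN$ on the right, so $ON=E$ by Proposition~\ref{prop:AN}. Choose $x_j\in\Lambda'$ with $|x_j|\to\infty$, for instance along a backward orbit of $\gamma$. After passing to a subsequence, $x_j/|x_j|\to me$ for some $m\in M$. As $m\in E=ON$ and $mN=Nm$, we have $u_bm\in O$ for some $b\in\R^d$. The direction of $x_j-b$ also tends to $me$, so we can write $x_j-b=s_jm_je$ with $s_j\in\R$ and $m_j\to m$ in $M$. The elements $u_bm_j$ lie in $P\subset E$, and hence in $O$ for large $j$. For such a $j$, the element $g=u_bm_ju_{s_je}$ belongs to $O$, and $g0=x_j\in\Lambda$.

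We now rescale at the limit point $g0$. Let $o$ be the point $(0,1)$ of the upper half-space, and let $K<H$ be its stabilizer, which is compact. Choose $\delta_i\in\Delta$ with $\delta_io\to g0$, and write $g^{-1}\delta_io=(b_i,t_i)$, so that $b_i\to0$ and $t_i\to0$. Since also $u_{b_i}a_{t_i}o=(b_i,t_i)$, there are $k_i\in K$ with $\delta_ik_i=gu_{b_i}a_{t_i}$. We may assume $k_i\to k$. For each $c\in\R^d$,
\[
\delta_i\,(k_iu_c)\,a_{t_i}^{-1}=g\,u_{b_i+t_ic}.
\]
The right side lies in $E$ and tends to $g$, so it is eventually in $O$. By invariance of $O$, so is $k_iu_c$. Therefore $kN\subset\overline O$, and in particular $k\in E$. Thus $\overline O$ contains $\Delta kNA=\Delta kAN$, which is dense in $E$ by Proposition~\ref{prop:AN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta=\Gamma\cap H$, and identify $\Lambda_H^\tau$ with $\Sd$. The closed $\Delta$-invariant set $\Lambda_\Gamma^\tau\cap\Sd$ contains the flag limit set of $\Delta$. It is thus nonempty, and so contains $\Lambda$. By~(b), the action of $\Gamma$ on $\Lambda_\Gamma^\tau$ is minimal, and distinct points of $\Lambda$ are antipodal. By~(a) and double transitivity of $H$, the sets $w(\xi)$, $\xi\in\Sd$, are pairwise disjoint.

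Let $\varphi_0\in w(\Sd)$ be the fixed point given by the hypothesis of~(\ref{dense}) or~(\ref{minimal}). The unique $\xi\in\Sd$ with $\varphi_0\in w(\xi)$ is fixed by a nontrivial translation, so $\xi=\infty$. Then $h\varphi_0\in w(h\infty)$ for all $h\in H$, and since $w(\Sd)=H\varphi_0$, we obtain
\[
w(\infty)=P\varphi_0\qquad\text{and}\qquad w(\Lambda)=E\varphi_0.
\]

Observe that a closed $\Gamma$-invariant set $C\subset G/Q$ containing $w(\Lambda)$ must contain $w(\Lambda_\Gamma^\tau)$. Indeed, the set $\{\xi\in G/Q_\tau:w(\xi)\subset C\}$ is closed, because its preimage under $g\mapsto g\infty$ is the closed set $\{g\in G:g\,w(\infty)\subset C\}$. It is also $\Gamma$-invariant and contains $\Lambda$, so by minimality it contains $\Lambda_\Gamma^\tau$.

For~(\ref{dense}), let $h$ be as in Proposition~\ref{prop:AU}. The closure of $\Delta h\varphi_0=\Delta hAU\varphi_0$ contains $E\varphi_0=w(\Lambda)$. By the observation, $\Gamma h\varphi_0$ is dense in $w(\Lambda_\Gamma^\tau)$.

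For~(\ref{minimal}), note that $w(\infty)=M\varphi_0$ is compact, and hence so is every $w(\eta)$. Let $\varphi\in w(\xi)$ with $\xi\in\Lambda_\Gamma^\tau$, and fix $\eta\in\Lambda$. Choose $\gamma_i\in\Gamma$ with $\gamma_i\xi\to\eta$, and write $\gamma_i\xi=g_i\eta$ with $g_i\to1$ in $G$. The flags $g_i^{-1}\gamma_i\varphi$ lie in $w(\eta)$, so a subsequence of $\gamma_i\varphi$ converges to a point of $w(\eta)$. This point is $h\varphi_0$ for some $h\in E$. Hence $\overline{\Gamma\varphi}$ contains $\Delta h\varphi_0=\Delta hAN\varphi_0$, and so contains $w(\Lambda)$ by Proposition~\ref{prop:AN}. The observation now shows that $\Gamma\varphi$ is dense in $w(\Lambda_\Gamma^\tau)$.
\end{proof}

\begin{remark}
Once $\Delta$ is known to be nonelementary, its Zariski density is used only once, to extend~\eqref{eq:reflections} from $\Lambda'$ to all nonzero vectors. For $d=2$, which is the case needed for the application to $\SL_4(\R)$ in~\cite{DDT}, that step just says that an infinite closed subgroup of the circle is the whole circle.
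\end{remark}

\end{document}
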